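\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[pro]{Remark}

\newcommand{\bdy}{\partial}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[Essential surfaces, Dehn filling and volume]{A linear bound for the Dehn fillings that compress or identify essential surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an irreducible 3-manifold $M$ with a torus boundary component, Bachman, Derby-Talbot and Sedgwick found a finite set of slopes that controls every Dehn filling in which a closed essential surface compresses, or two such surfaces become isotopic. We show that the size of this set can be bounded by a linear function of the simplicial volume of $M$. When $M$ is hyperbolic, one can take the slopes of normalized length at most $30\sqrt{\vol(M)}$. Both bounds are optimal up to the constant factor.
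\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Suppose $T$ is a torus boundary component of a compact, orientable, irreducible 3-manifold $M$. For a slope $\alpha$ on $T$, write $M(\alpha)$ for the filled manifold and $K$ for the core of the new solid torus. A closed essential surface in $M$ may compress in $M(\alpha)$, or it may become isotopic to a surface from which it was distinct. How many slopes are needed to account for this, over all surfaces at once, and where do they lie?

For the compression of a single surface $F$ the answer is given in \cite{CGLS, Wu}. Write $\Delta$ for the intersection number of two slopes. If an annulus runs from $F$ to a curve of slope $\omega$ on $T$, then $\omega$ is called an {\it accidental slope} of $F$ \cite{IO}, and $F$ can compress only when $\Delta(\alpha,\omega)\le 1$. If there is no such annulus, at most three fillings compress $F$. For immersed surfaces in hyperbolic manifolds there are bounds that depend on the genus \cite{WuDepth}, and this dependence cannot be removed \cite{Jaipong}.

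Bachman, Derby-Talbot and Sedgwick \cite{BDS} treated all embedded surfaces together. They showed that there is a finite set of slopes $\Omega$ such that no essential surface compresses, and no two become isotopic, unless $\alpha$ lies in $\Omega$ or meets a slope of $\Omega$ once. Their set consists of the boundary slopes of essential and of strongly irreducible surfaces. It is finite by \cite{Hatcher} and by normal surface theory \cite{JS}, which gives bounds exponential in the size of a triangulation.

Our first theorem gives a linear bound. Let $\|M\|$ denote the simplicial volume of $(M,\bdy M)$, which is at most the number of tetrahedra in any triangulation of $M$. By a {\it level isotopy} we mean an isotopy of a surface in $M(\alpha)$ that misses $K$ except at finitely many times, at each of which the surface contains $K$. This is a level isotopy in the sense of \cite{BDS}.

\begin{thm}
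\label{t:General}
Let $T$ be a torus boundary component of a compact, orientable, irreducible 3-manifold $M$. There is a set $\Omega$ of at most $5+12000\,\|M\|$ slopes on $T$ such that, for every slope $\alpha\notin\Omega$ and every closed, connected, 2-sided, essential surface $F\subset M$, the following hold.
\begin{enumerate}
\item If $F$ compresses in $M(\alpha)$, then $\Delta(\alpha,\omega)=1$ for some $\omega\in\Omega$.
\item Suppose $F$ is incompressible in $M(\alpha)$, and a surface $G\subset M$ is isotopic to $F$ in $M(\alpha)$ but not in $M$. Then $\Delta(\alpha,\omega)=1$ for some $\omega\in\Omega$, and there is a level isotopy from $F$ to $G$.
\end{enumerate}
\end{thm}

In \cite[Theorem 1.2]{BDS} the level isotopy is asserted without assuming that $F$ stays incompressible. The proof there (of Lemma 3.3) uses this assumption, and Remark \ref{r:Needed} shows that it cannot be dropped. We do not know whether it can be dropped when $G$ is also essential.

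For hyperbolic manifolds we can say which slopes to take. The {\it normalized length} of $\alpha$ is $L(\alpha)=\ell(\alpha)/\sqrt A$, where $\ell(\alpha)$ is its length on a horospherical torus of area $A$.

\begin{thm}
\label{t:Hyperbolic}
Suppose the interior of $M$ is hyperbolic of finite volume $V$. Then conclusions {\rm (1)} and {\rm (2)} of Theorem \ref{t:General} hold for
\[\Omega=\{\omega \ | \ L(\omega)\le 30\sqrt V\},\]
a set of at most $3000\,V$ slopes. In both conclusions $\omega$ can be taken to be an accidental slope of $F$, and every accidental slope satisfies $L(\omega)\le 8\sqrt V$.
\end{thm}

Knots with arbitrarily many accidental slopes are known (see the survey \cite{Ozawa}), so some dependence on $M$ is to be expected. We make no claim that our constants are best possible, but the rates of growth are.

\begin{thm}
\label{t:Sharp}
There is a constant $C$ and, for each $n\ge 1$, a one-cusped hyperbolic manifold $M_n$ of volume at most $Cn$ with the following property. Any finite set $\Omega$ for which conclusion {\rm (1)} of Theorem \ref{t:General} holds has more than $n$ elements, and contains a slope of normalized length at least $\sqrt n$. The same is true for conclusion {\rm (2)}.
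\end{thm}

As in \cite{BDS}, the theorems compare the surfaces of $M$ with those of its generic fillings.

\begin{cor}
\label{c:Injection}
Let $\Omega$ be as in Theorem \ref{t:General} or \ref{t:Hyperbolic}, and suppose $\Delta(\alpha,\omega)\ge 2$ for all $\omega\in\Omega$. Then inclusion induces an injection from the isotopy classes of closed, connected, 2-sided, essential surfaces in $M$ to those in $M(\alpha)$. It is a bijection unless $\alpha$ is the slope of an essential surface whose boundary lies on $T$.
\end{cor}

We use neither thin position nor normal surfaces. In Section \ref{s:Twisting} we introduce {\it twisting functions}, which measure how far a path winds around each lift of the cusp. We show that if triangles have little total twisting across $\alpha$, then $L(\alpha)$ is at most a multiple of $\sqrt V$. In Section \ref{s:FromSurfaces} we build twisting functions from an essential surface $F$. One construction uses an accidental annulus. The other uses the acylindrical part of the complement of $F$, and shows that a slope which is long in $M$ is long there too. In Section \ref{s:Filling} we combine this with the 6-theorem to prove Theorems \ref{t:General} and \ref{t:Hyperbolic}. Section \ref{s:Examples} contains the examples.

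Several of the tools are borrowed. Twisting functions are $\ell^1$-valued quasi-cocycles extending a class on the cusp subgroup, as in Hull and Osin \cite{HO}. Our two constructions are modelled on the counting functions of Brooks \cite{Brooks} and on the integration of forms along geodesics of Barge and Ghys \cite{BG}. The smoothing of cochains goes back to Gromov \cite{Gromov}. That the acylindrical part of a surface complement is controlled by volume is the theme of \cite{AST}, and annular compression is used for a related purpose in \cite{AgolCusps}.

\section{Twisting functions}
\label{s:Twisting}

In this section and the next, $N$ is a compact, orientable 3-manifold whose interior $\HH/\Gamma$ is hyperbolic of finite volume $V$, and $T$ is a component of $\bdy N$. Let $P=\pi_1(T)<\Gamma$. We write points of $\HH$ as $x=(\bar x,h)\in\CC\times(0,\infty)$, in such a way that $P$ acts by translations and $\{h\ge1\}$ covers a small embedded cusp neighborhood. Let $A$ be the area of $\CC/P$.

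Fix an oriented slope $\alpha$, and let $\lambda\colon P\to\mathbb Z$ be algebraic intersection number with $\alpha$. It extends to a linear function on $\CC$ of norm $\ell(\alpha)/A$. We also write $\lambda$ for the corresponding constant 1-form.

\begin{dfn}
\label{d:Twisting}
Let $\psi\colon\Gamma\times\Gamma\to\mathbb R$ be antisymmetric and invariant under left multiplication by $P$. For a coset $gP$ put $\psi_g(a,b)=\psi(g^{-1}a,g^{-1}b)$ and
\[\delta\psi_g(a,b,c)=\psi_g(a,b)+\psi_g(b,c)+\psi_g(c,a).\]
We call $\psi$ a {\it twisting function for $\alpha$ with defect at most $D$} if
\begin{enumerate}
\item[(T1)] $\sum_{gP}|\psi_g(a,b)|<\infty$ for all $a,b\in\Gamma$,
\item[(T2)] $\sum_{gP}|\delta\psi_g(a,b,c)|\le D$ for all $a,b,c\in\Gamma$, and
\item[(T3)] $\psi(1,\tau)-\lambda(\tau)$ is bounded for $\tau\in P$.
\end{enumerate}
\end{dfn}

We first convert a twisting function into a differential form. Norms of forms and integrals of functions refer to the hyperbolic metric.

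\begin{lem}
\label{l:Form}
Suppose $\alpha$ has a twisting function with defect at most $D$, and let $B>\frac{4\sqrt2}{3}D$. Then there is a smooth 1-form $\xi$ on $\HH/P$ such that
\begin{enumerate}
\item $|d\xi|\le B$ everywhere, and $\int|d\xi|\le BV$,
\item $\int|\xi|<\infty$, and
\item $|\xi-\lambda|$ is bounded on $\{h\ge h_1\}$ for some $h_1$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin by extending $\psi$ to pairs of points. Let $Y\subset\HH$ be the complement of the horoballs covering disjoint neighborhoods of all the cusps, one of these horoballs being $\{h>1\}$. Let $r\colon\HH\to Y$ retract each horoball along the geodesics from its center, and let $t(x)$ be the distance from $x$ to $Y$. Choose a relatively compact Borel set $\mathcal D\subset Y$ meeting each $\Gamma$-orbit in $Y$ once. Define the equivariant map $\nu\colon\HH\to\Gamma$ by $r(y)\in\nu(y)\mathcal D$, and put $\psi_g(y,z)=\psi_g(\nu(y),\nu(z))$.

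Next we choose a kernel. Let $\chi$ be smooth with compact support in $(0,\infty)$ and $4\pi\int\chi^2=1$. Put $\kappa=\chi/\sinh$ and $p(x,y)=\kappa(d(x,y))^2$. Then $\int p(x,y)\,dy=1$, and integration by parts gives
\[I:=\int\frac{|d_xp|^2}{p}\,dy=16\pi\int\kappa'^2\sinh^2=4+16\pi\int\chi'^2 .\]
Taking $\chi$ to vary slowly, we may assume $\frac{\sqrt2}{3}ID\le B$. Define
\[\xi_g(x)=\iint\psi_g(y,z)\,p(x,y)\,d_xp(x,z)\,dy\,dz,\qquad \xi=\xi_1 .\]
The form $\xi$ is smooth and $P$-invariant, and $\xi_g$ is its translate by $g$.

\medskip
\noindent{\it Proof of (1).} Fix $x$. Let $y,z,w$ be independent random points with density $p(x,\cdot)$, and let $u_y=d_x\log p(x,y)$. This random covector has mean zero and $\EE|u_y|^2=I$, and its distribution is invariant under rotations. Hence $\EE\langle u_y,u_z\rangle^2=I^2/3$ and $\EE|u_y\wedge u_z|^2=2I^2/3$. Put
\[\Theta=u_y\wedge u_z+u_z\wedge u_w+u_w\wedge u_y .\]
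The three terms are uncorrelated, so $\EE|\Theta|^2=2I^2$. Since $\EE u_w=0$,
\[d\xi_g=\EE[\psi_g(y,z)\,u_y\wedge u_z]=\EE[\psi_g(y,z)\,\Theta]=\tfrac13\EE[\delta\psi_g(y,z,w)\,\Theta],\]
where the last step uses the cyclic symmetry of $\Theta$. By (T2),
\[\sum_{gP}|d\xi_g|\le\tfrac13D\,\EE|\Theta|\le\tfrac{\sqrt2}{3}ID\le B .\]
In particular $|d\xi|\le B$, and $\int_{\HH/P}|d\xi|=\int_{\HH/\Gamma}\sum_{gP}|d\xi_g|\le BV$.

\medskip
\noindent{\it Proof of (2).} The sum in (T1) is a $\Gamma$-invariant function of $(a,b)$, and by (T2) it satisfies the triangle inequality up to an error $D$. It is therefore at most a constant times the word distance from $a$ to $b$. The retraction $r$ stretches lengths at $x$ by at most $e^{t(x)}$, and $\Gamma$ acts cocompactly on $Y$. So for $y,z$ in the support of $p(x,\cdot)$, the word distance from $\nu(y)$ to $\nu(z)$ is $O(e^{t(x)})$. Thus $\sum_{gP}|\xi_g(x)|=O(e^{t(x)})$. This is integrable on $\HH/\Gamma$, because the area of a cusp cross-section decays like $e^{-2t}$.

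\medskip
\noindent{\it Proof of (3).} For $y\in\{h\ge1\}$ we can write $\nu(y)=\tau(y)a(y)$, where $a(y)$ lies in a fixed finite set and the translation vector $\tau(y)\in P$ is within bounded distance of $\bar y$. By (T2) and (T3),
\[\psi(y,z)=\lambda(\bar z)-\lambda(\bar y)+O(1)\]
on this horoball. Rotational symmetry about the vertical line through $x$ gives $\int\lambda(\bar z)p(x,z)\,dz=\lambda(\bar x)$, and $\int d_xp(x,z)\,dz=0$. So $\xi=\lambda+O(1)$ whenever $p(x,\cdot)$ is supported in the horoball.
\end{proof}

\begin{pro}
\label{p:Length}
If $\alpha$ has a twisting function with defect at most $D$, then $L(\alpha)\le\frac83D\sqrt V$.
\end{pro}

\begin{proof}
Take $B$ and $\xi$ as in Lemma \ref{l:Form}. Let $\theta$ be a constant 1-form on $\CC$ that is orthogonal to $\lambda$ and has Euclidean norm one. Its hyperbolic norm is $h$. Let $T_h\subset\HH/P$ be the torus at height $h$, which has area $A/h^2$, and put
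\[\Phi(h)=\int_{T_h}\xi\wedge\theta .\]
By (3), $|\Phi(h)|=\ell(\alpha)+O(1/h)$ as $h\to\infty$. We also have $|\Phi(h)|\le h\int_{T_h}|\xi|$, and $\int_0^\infty\big(\int_{T_h}|\xi|\big)\,dh/h$ is finite by (2). So $\Phi$ tends to zero along a sequence of heights tending to zero. By Stokes' theorem and (1), for any $h_0>0$,
\[\ell(\alpha)\le\int_{\HH/P}h\,|d\xi|\le h_0BV+B\int_{h_0}^\infty(h-h_0)\frac{A\,dh}{h^3}=B\Big(h_0V+\frac{A}{2h_0}\Big).\]
Taking $h_0=\sqrt{A/2V}$ gives $L(\alpha)\le B\sqrt{2V}$. Now let $B$ decrease to $\frac{4\sqrt2}{3}D$.
\end{proof}

\section{Twisting functions from surfaces}
\label{s:FromSurfaces}

Throughout this section $F$ is a properly embedded, 2-sided, essential surface in $N$ that is disjoint from $T$. It may be disconnected and may have boundary. Each of its components has negative Euler characteristic. Let $W$ be the component containing $T$ of the complement of an open regular neighborhood of $F$, and let $\bdy_0W$ be its frontier. A component of the preimage of a subset of $N$ in the universal cover $\wt N$ will be called a {\it lift}.

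\begin{dfn}
An {\it accidental annulus} for $F$ is an embedded annulus with interior disjoint from $F$, one boundary component on $F$, and the other an essential curve on $T$. Its {\it slope} is the slope of this curve.
\end{dfn}

\begin{pro}
\label{p:Accidental}
If $F$ has an accidental annulus of slope $\omega$, then $L(\omega)\le 8\sqrt V$.
\end{pro}

\begin{proof}
Let $\cA$ be the annulus and $c=\cA\cap F$. Remove a neighborhood of $c$ from $F$ and attach two parallel copies $\cA^-,\cA^+$ of $\cA$. This gives a properly embedded 2-sided surface $S$. Consider the tree dual to the preimage of $S$ in $\wt N$. Its edges are the lifts of $S$, and these correspond to the regions into which the lifts of $c$ cut the lifts of $F$.

Each lift $\wt\cA$ of $\cA$ lies between lifts of $\cA^-$ and $\cA^+$, and so determines a pair of adjacent edges. These correspond to the two regions on either side of a lift of $c$. The lifts of $F$ are simply connected, so the two regions are distinct and are adjacent along no other lift of $c$. Hence the two edges are distinct, and {\it the pair of edges determines $\wt\cA$}.

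Let $\wt\cA_k$, $k\in\mathbb Z$, be the lifts of $\cA$ that meet the lift of $T$ stabilized by $P$. Number them in order, so that $\tau\wt\cA_k=\wt\cA_{k+\lambda(\tau)}$, where $\lambda$ is intersection number with $\omega$. Label their pairs of edges $e_k^-,e_k^+$ so that
\[\dots,e_k^-,e_k^+,e_{k+1}^-,e_{k+1}^+,\dots\]
is an edge path. No two of the $\wt\cA_k$ end on the same lift of $F$, as the stabilizer of that lift would then contain a rank two subgroup of $P$. So these edges are all distinct, and the path is a geodesic line. Let $v$ be the vertex between $e_0^+$ and $e_1^-$.

Define $\psi(a,b)$ to be the number of $k$ for which the geodesic from $av$ to $bv$ traverses $e_k^-$ and then $e_k^+$, minus the number for which it traverses $e_k^+$ and then $e_k^-$. Then $\psi(1,\tau)=\lambda(\tau)$, which gives (T3). The function $\psi_g$ makes the same count for the lifts $g\wt\cA_k$, and each lift of $\cA$ occurs for exactly one coset $gP$ and one $k$. So each pair of adjacent edges is counted at most once among all the $\psi_g$, and (T1) follows.

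Finally, three vertices span a tripod. The contributions of a pair of adjacent edges to its three sides cancel, unless the two edges meet at the center and lie in different legs. There are at most three such pairs, so (T2) holds with $D=3$. Now apply Proposition \ref{p:Length}.
\end{proof}

For the rest of this section we assume that $F$ has no accidental annulus. We use the characteristic decomposition of $W$, in the form given in \cite[Section 2]{AgolCusps}. There are finitely many disjoint annuli in $W$, with boundary on $\bdy_0W$, that cut $W$ into $I$-bundles, solid tori, copies of $T^2\times I$, and acylindrical pared manifolds. These annuli are essential: they are $\pi_1$-injective, and no spanning arc is homotopic into $\bdy_0W$ rel endpoints.

As there is no accidental annulus, the piece $Q$ containing $T$ is acylindrical. By Thurston's theorem \cite{Morgan}, $Q$ has a finite volume hyperbolic metric in which $\bdy_0Q=Q\cap\bdy_0W$ is totally geodesic and the rest of $\bdy Q$ corresponds to cusps. If $F$ is empty we take $Q=N$.

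Expand the cusp of $Q$ at $T$ until it first touches itself or $\bdy_0Q$. Let $\ell_Q(\alpha)$ and $A_Q$ denote length and area on the resulting torus. Then
\begin{equation}
\label{e:Area}
A_Q\ge\sqrt3 .
\end{equation}
If the cusp touches itself, this is Adams' bound for a maximal cusp \cite{Adams}, applied to the double of $Q$. Otherwise, place the horosphere at height one. Some boundary plane is then a unit hemisphere disjoint from its translates, so every translation has length at least two and $A_Q\ge2\sqrt3$.

Our goal is to compare the cusp of $N$ with that of $Q$. A {\it wall} is a lift of a component of $\bdy_0W$, and a {\it strip} is a lift of one of the annuli above. A strip separates the lift $\wt W$ that contains it, and its two boundary lines lie on different walls. The metric on $Q$ identifies each lift $\wt Q\subset\wt W$ with a convex region, in its own copy of $\HH$, bounded by disjoint planes. A wall that meets $\wt Q$ does so in exactly one of these planes. A strip $s$ in the frontier of $\wt Q$ corresponds to a point $q_s$ at infinity where two of the planes are tangent.

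\begin{dfn}
Let $B$ be a wall of $\wt W$. If $B$ meets $\wt Q$, then its {\it shadow} in $\wt Q$ is the corresponding plane. Otherwise a unique strip $s$ in the frontier of $\wt Q$ separates $B$ from $\wt Q$, and the shadow of $B$ is the point $q_s$.

Suppose two shadows $X,X'$ have disjoint closures in $\HH\cup\bdy\HH$. Then $[X,X']$ denotes the geodesic segment from $X$ to $X'$, meeting a plane perpendicularly and ending at a point. If the closures meet, $[X,X']$ is empty.
\end{dfn}

Note that if a wall meets $s$, or lies on the side of $s$ away from $\wt Q$, then the closure of its shadow contains $q_s$.

Let $\wt Q_1\subset\wt W_1$ be the lifts stabilized by $P$. Choose upper half-space coordinates on $\wt Q_1$ in which the expanded cusp lifts to $H_1=\{h\ge1\}$. In these coordinates, intersection number with $\alpha$ defines a constant 1-form $\lambda$ of Euclidean norm $\ell_Q(\alpha)/A_Q$. Let $\eta_1$ be the Lipschitz 1-form that equals $(1-1/h)\lambda$ on $H_1$ and vanishes elsewhere. Then
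\[|d\eta_1|=|h^{-2}\,dh\wedge\lambda|=\ell_Q(\alpha)/A_Q\quad\mbox{on }H_1 .\]
Translating by $g\in\Gamma$ gives $\wt W_g$, $\wt Q_g$, $H_g$ and $\eta_g$, which depend only on $gP$. The horoballs $H_g$ in a given lift of $Q$ have disjoint interiors, and these interiors miss the boundary planes.

\begin{lem}
\label{l:Hexagon}
Let $B_1,B_2,B_3$ be walls of a lift $\wt W$. For each coset $gP$ with $\wt W_g=\wt W$, let $c_g$ be the integral of $\eta_g$ over $[X_1,X_2]+[X_2,X_3]+[X_3,X_1]$, where $X_i$ is the shadow of $B_i$ in $\wt Q_g$. Then $\sum|c_g|\le\pi\,\ell_Q(\alpha)/A_Q$.
\end{lem}

\begin{proof}
Call a lift $\wt Q\subset\wt W$ {\it active} if $c_g\ne0$ for some $g$ with $\wt Q_g=\wt Q$. A lift is not active in any of the following cases:
\begin{enumerate}
\item[(i)] two of the $X_i$ coincide;
\item[(ii)] the closures of the three $X_i$ have a common point;
\item[(iii)] two of the $X_i$ are points in the closure of the third.
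\end{enumerate}
In case (iii) this is because the only nonempty segment lies in a boundary plane. Say that $(i,j)$ is an {\it incidence} if $X_i$ is a plane and $X_j$ is a point in its closure. By (ii) and (iii), an active lift has at most one incidence.

Consider one active lift. Some two shadows, say $X_1$ and $X_2$, have disjoint closures. Among the planes containing $[X_1,X_2]$ there is one that is perpendicular to $X_3$, or passes through $X_3$ if it is a point. This plane contains all three segments. Together with arcs in those $X_i$ that are planes, the segments bound a convex polygon in it.

If the $X_i$ are planes with disjoint closures, the polygon is a right-angled hexagon and has area $\pi$. When a shadow is a point, or two shadows are tangent planes, an ideal vertex takes the place of two right angles, and by Gauss--Bonnet the area is still $\pi$. When there is an incidence one more right angle is lost, and the area is $\pi/2$. The polygon meets each $H_g$ in a compact set. So by Stokes' theorem, the contribution of this lift to $\sum|c_g|$ is at most the area of the polygon times $\ell_Q(\alpha)/A_Q$. This finishes the proof if at most one lift is active.

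Now suppose $\wt Q$ and $\wt Q'$ are distinct active lifts, with shadows $X_i$ and $X_i'$. Let $s$ be the strip in the frontier of $\wt Q$ that faces $\wt Q'$, and $s'$ the strip in the frontier of $\wt Q'$ that faces $\wt Q$. By (ii), one of the walls, say $B_1$, lies strictly on the $\wt Q$ side of $s$. Hence $X_1'=q_{s'}$. Likewise another wall, say $B_3$, lies strictly on the $\wt Q'$ side of $s'$, and $X_3=q_s$. By (i), $X_2\ne q_s$ and $X_2'\ne q_{s'}$. Since $B_2$ is connected, it must meet both $s$ and $s'$. Thus $\wt Q$ has the incidence $(2,3)$ and $\wt Q'$ has the incidence $(2,1)$.

It follows that every active lift has an incidence, and that the incidences of any two have the same first index and different second indices. So there are exactly two active lifts, and each has a polygon of area $\pi/2$.
\end{proof}

\begin{pro}
\label{p:Compare}
If $F$ has no accidental annulus, then every slope $\alpha$ on $T$ satisfies
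\[L(\alpha)\le\frac{8\pi}{3}\cdot\frac{\ell_Q(\alpha)}{A_Q}\sqrt V .\]
\end{pro}

\begin{proof}
If $F$ is empty this follows from $A_Q\le2V$. Otherwise choose a point $o$ in a lift of $F$. For $a\in\Gamma$, the point $ao$ lies in no lift of $W$. So each lift $\wt W$ has a unique wall $B(a,\wt W)$ separating it from $ao$. Let $X(a)$ be the shadow of $B(a,\wt W_1)$ in $\wt Q_1$, and define
\[\psi(a,b)=\int_{[X(a),X(b)]}\eta_1 .\]
Then $\psi_g$ is given by the same formula in $\wt W_g$, $\wt Q_g$ and $\eta_g$. By Proposition \ref{p:Length}, it suffices to show that $\psi$ is a twisting function with defect at most $\pi\ell_Q(\alpha)/A_Q$.

(T1) Only finitely many lifts $\wt W$ have $B(a,\wt W)\ne B(b,\wt W)$. In each of them, join these two walls by a path. The path meets finitely many lifts of $Q$. For any other lift $\wt Q\subset\wt W$, the path lies beyond a single strip $s$. The closures of both shadows then contain $q_s$, and the segment is empty. Finally, each nonempty segment meets finitely many of the horoballs $H_g$, since its ends are either finite or lie in rank one cusps.

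(T2) The lifts of $W$ are among the vertices of the tree dual to the walls. So there is at most one lift $\wt W$ for which $B(a,\wt W)$, $B(b,\wt W)$ and $B(c,\wt W)$ are distinct. If $\wt W_g$ is any other lift, then $\delta\psi_g(a,b,c)=0$. Now apply Lemma \ref{l:Hexagon}.

(T3) The shadow $X(1)$ is a hemisphere of radius $\rho\le1$, or a point of $\CC$, in which case we put $\rho=0$. The shadow $X(\tau)$ is its translate by $\tau$. For large $|\tau|$, the segment between them lies on a semicircle parallel to $\tau$, of radius $(|\tau|^2/4-\rho^2)^{1/2}$, and contains the whole part of this semicircle above height one. On that part, the integral of $\lambda$ is $\lambda(\tau)+O(1)$, and the integral of $\lambda/h$ is at most $\pi\ell_Q(\alpha)/A_Q$ in absolute value.
\end{proof}

\section{Surfaces after Dehn filling}
\label{s:Filling}

We return to a compact, orientable, irreducible manifold $M$ with a torus boundary component $T$. We may assume that $M$ is connected. We may also assume that it is not a solid torus, which has no closed essential surfaces. Thus $T$ is incompressible.

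\begin{dfn}
A closed, 2-sided, incompressible surface $F\subset M$, possibly disconnected, is {\it admissible} if no component is a sphere or is parallel to $T$. Its {\it chamber} $W$ is the component containing $T$ of $M$ cut along $F$. A slope $\alpha$ is {\it harmless} for $F$ if $F$ is incompressible in $M(\alpha)$ and $W(\alpha)$ is not a product between two components of $F$.
\end{dfn}

Accidental annuli for $F$ are defined as before. The statement about incompressibility in the next lemma is \cite[Theorem 2.4.3]{CGLS}; we include the short argument.

\begin{lem}
\label{l:Annulus}
Suppose an admissible surface $F$ has an accidental annulus of slope $\omega$. If $\Delta(\alpha,\omega)\ge2$, then $\alpha$ is harmless for $F$. If $W(\alpha)$ is a product between two components of $F$, then $\Delta(\alpha,\omega)=1$, and the product structure can be chosen so that $K$ lies in a level surface.
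\end{lem}

\begin{proof}
Let $\cA$ be the annulus and $c=\cA\cap F$. The curve $c$ is essential on $F$, since $T$ is incompressible. A regular neighborhood $U$ of $T\cup\cA$ in $W$ is a copy of $T\times I$, and its frontier is an incompressible annulus $\cA'$ with boundary on $F$. This annulus has no $\bdy$-compression in $W-U$, for otherwise it would be parallel into $F$, and a component of $F$ would be parallel to $T$. If $\Delta(\alpha,\omega)\ge2$, then $\cA'$ winds at least twice around the solid torus $U(\alpha)$, so it has no compression or $\bdy$-compression there either. An innermost circle and outermost arc argument now shows that $F$ is incompressible in $M(\alpha)$.

In $W(\alpha)$ the curve $c$ is homotopic to the $\Delta(\alpha,\omega)$-th power of $K$. An essential simple closed curve on an orientable surface is neither trivial nor a proper power. So if $W(\alpha)$ is a product, then $\Delta(\alpha,\omega)=1$. In that case $\cA$ extends to an embedded annulus from $c$ to $K$, and $K$ is isotopic to a level copy of $c$.
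\end{proof}

Suppose for now that $\bdy M$ consists of incompressible tori and that $M\ne T^2\times I$. Let $N$ be the piece of the JSJ decomposition that contains $T$, shrunk slightly so that $\bdy N-T$ lies in the interior of $M$. We define a set of slopes $\Omega_0(M)$ on $T$ as follows.
\begin{itemize}
\item If $N$ is hyperbolic, it consists of the slopes $\omega$ with $L(\omega)\le30\sqrt{\vol(N)}$, where $L$ is measured in $N$.
\item If $N$ is Seifert fibered, fix a fibration. The set consists of the fiber slope $\phi$ and, when $\bdy N=T$, the one slope whose filling has Euler number zero.
\end{itemize}
In the hyperbolic case, scale the lattice $P$ to have area one. If $\Omega_0(M)$ has $m\ge2$ elements, they give $2m$ primitive vectors in a disk of area $900\pi\vol(N)$. Consecutive vectors span non-overlapping triangles of area at least $1/2$. So in all cases
\begin{equation}
\label{e:Count}
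|\Omega_0(M)|\le\max\{2,\ 900\pi\vol(N)\},
\end{equation}
where $\vol(N)=0$ if $N$ is Seifert fibered. Recall that a {\it cable space} is a Seifert fibered space over an annulus with one cone point.

\begin{lem}
\label{l:Piece}
Let $\alpha\notin\Omega_0(M)$, and if $N$ is a cable space suppose that $\Delta(\alpha,\phi)\ge2$. Then $M(\alpha)$ is irreducible, and every admissible surface for which $\alpha$ is not harmless has an accidental annulus with slope in $\Omega_0(M)$.
\end{lem}

\begin{proof}
Let $F$ be admissible, with chamber $W$, and isotope $F$ to meet $\bdy N$ minimally.

\medskip
\noindent{\it Case 1. $N$ is hyperbolic.} Push out of $N$ any components of $F$ that are parallel to components of $\bdy N$. Then $F\cap N$ is essential in $N$. If it has an accidental annulus, the slope lies in $\Omega_0(M)$ by Proposition \ref{p:Accidental}. Otherwise, let $Q\subset W$ be the acylindrical piece associated to $F\cap N$ in Section \ref{s:FromSurfaces}. By Proposition \ref{p:Compare} and \eqref{e:Area},
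\[\ell_Q(\alpha)>\frac{3\sqrt3}{8\pi}\cdot30>6 .\]
We use the 6-theorem \cite{Agol6, Lackenby}, as completed by geometrization: filling some cusps of a finite volume hyperbolic manifold, along slopes of length greater than 6 on disjoint embedded cusp neighborhoods, gives a hyperbolic manifold. When $F$ is empty, this shows that $N(\alpha)$ is hyperbolic. Since $M(\alpha)$ is obtained from $N(\alpha)$ by attaching irreducible manifolds along incompressible tori, it is irreducible.

For nonempty $F$, let $DW$ be the double of $W$ along its frontier. It is irreducible, and it contains the double $Z$ of $Q$ along $\bdy_0Q$, which is hyperbolic of finite volume. (If $F$ misses $N$, then $Z$ is two copies of $N$.) The frontier of $Z$ is incompressible in $DW$, because it consists of copies of components of $\bdy N$ and doubles of essential annuli in $W$.

Fill $T$ along $\alpha$, and fill its mirror image along the mirror slope. By the 6-theorem, $Z$ becomes a hyperbolic manifold. So the double of $W(\alpha)$ is irreducible, and contains a $\pi_1$-injective finite volume hyperbolic submanifold. The first property shows that $F$ is incompressible in $M(\alpha)$, since a compressing disk in $W(\alpha)$ would double to an essential sphere. The second shows that $W(\alpha)$ is not a product, since its double would then be the product of a surface and a circle. Thus $\alpha$ is harmless for $F$.

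\medskip
\noindent{\it Case 2. $N$ is Seifert fibered.} As $\alpha\ne\phi$, the fibration extends over $N(\alpha)$. If $N(\alpha)$ is closed, it has nonzero Euler number and so is irreducible. Otherwise our hypotheses ensure that it is not a solid torus, so it is irreducible with incompressible boundary. Either way $M(\alpha)$ is irreducible.

This time, push into $N$ any components of $F$ that are parallel to components of $\bdy N$. Since $F\cap N$ misses $T$, it has no horizontal component, so it can be made vertical. If it is nonempty, an arc in the base from $T$ to $F$ gives an accidental annulus of slope $\phi$. This proves the following, which does not depend on $\alpha$:
\begin{itemize}
\item[($*$)] either $F$ has an accidental annulus of slope $\phi$, or $F$ misses $N$ and has no component parallel to a component of $\bdy N$.
\end{itemize}
Suppose $F$ is nonempty and the second alternative holds. The tori $\bdy N-T$ are incompressible in $M(\alpha)$, and hence so is $F$. If $W(\alpha)$ were a product, each of these tori would be isotopic to a level surface. On the side not containing $K$ it would be parallel in $M$ to a component of $F$, a contradiction. So $\alpha$ is harmless for $F$.
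\end{proof}

We now drop the assumptions on $\bdy M$, and deal with cable spaces.

\begin{pro}
\label{p:Omega}
There is a set $\Omega$ of at most $5+12000\,\|M\|$ slopes on $T$ such that, for every $\alpha\notin\Omega$:
\begin{enumerate}
\item $M(\alpha)$ is irreducible;
\item if $\alpha$ is not harmless for some admissible surface, then $\Delta(\alpha,\omega)=1$ for some $\omega\in\Omega$;
\item if the filled chamber $W(\alpha)$ of an admissible surface is a product between two of its components, then $K$ lies in a level of some such product structure.
\end{enumerate}
If $M$ is hyperbolic of finite volume, {\rm (1)--(3)} hold for $\Omega=\Omega_0(M)$.
\end{pro}

\begin{proof}
Suppose first that $\bdy M$ consists of incompressible tori, and let $V$ be the total volume of the hyperbolic pieces of $M$. If $M=T^2\times I$, take $\Omega=\emptyset$. If $N$ is not a cable space, take $\Omega=\Omega_0(M)$ and apply Lemmas \ref{l:Piece} and \ref{l:Annulus}.

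Now let $N$ be a cable space with a cone point of order $q\ge2$, and with second boundary torus $T'$. Put $M'=\overline{M-N}$. Lemma \ref{l:Piece} covers every slope except $\phi$ and the slopes $\alpha_n=\alpha_0+n\phi$ that meet $\phi$ once. The manifold $N(\alpha_n)$ is a solid torus. Its meridian $\alpha_n'$ is the primitive class on $T'$ that is homologous in $N$ to $q\alpha_n$. Thus
\[M(\alpha_n)=M'(\alpha_n'),\qquad \alpha'_n=\alpha'_0+nq\phi',\qquad\Delta(\alpha_n',\phi')=q,\]
where $\phi'$ is the fiber of $N$ on $T'$. If $M'$ is a collar, then $\Omega=\{\phi\}$ works, by ($*$) and Lemma \ref{l:Annulus}.

Otherwise, let $\Omega$ consist of $\phi$ and those $\alpha_n$ for which $\Delta(\alpha_n',\omega')\le1$ for some $\omega'\in\Omega_0(M')$. The slope $\omega'=\phi'$ contributes no $\alpha_n$. For any other $\omega'$, the algebraic intersection numbers $\alpha_n'\cdot\omega'$ form a nonconstant arithmetic progression, with step a multiple of $q$. So $\omega'$ contributes at most two. By \eqref{e:Count},
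\[|\Omega|\le5+1800\pi V .\]
Suppose $\alpha_n\notin\Omega$. Applying Lemmas \ref{l:Piece} and \ref{l:Annulus} to $M'$, we see that $M'(\alpha_n')$ is irreducible and that $\alpha_n'$ is harmless for every admissible surface in $M'$. By ($*$), an admissible surface in $M$ is either admissible in $M'$ or has an accidental annulus of slope $\phi$. So (1)--(3) follow from Lemma \ref{l:Annulus}.

For general $M$, cut along disks until the boundary is incompressible, and let $M_0$ be the component containing $T$. Let $M^+$ be the double of $M_0$ along its boundary components of genus at least two, or $M_0$ itself if there are none. Take $\Omega$ to be the set just constructed for $(M^+,T)$.

If $M^+(\alpha)$ is irreducible, then so are $M_0(\alpha)$ and $M(\alpha)$. An admissible surface $F\subset M$ can be isotoped off the cutting disks, and then $F\cap M_0$ is admissible in $M^+$. If $F$ compresses in $M(\alpha)$, then $F\cap M_0$ compresses in $M_0(\alpha)$, by an innermost disk argument. If $W(\alpha)$ is a product between two components of $F$, then it misses the disks, and so is also the filled chamber of $F\cap M_0$ in $M^+$. Hence (1)--(3) pass from $M^+$ to $M$.

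It remains to bound the total volume $V$ of the hyperbolic pieces of $M^+$. These pieces occur in the geometric decomposition of the double $DM$ of $M$ along its whole boundary. By the additivity of simplicial volume \cite{Gromov, Soma}, $V\le v_3\|DM\|\le2v_3\|M\|$, where $v_3<1.02$ is the volume of the regular ideal tetrahedron. Finally, $3600\pi v_3<12000$.
\end{proof}

The last ingredient breaks an isotopy into moves across products. The argument is of the kind used to connect spanning surfaces in \cite{Kakimizu}.

\begin{lem}
\label{l:Chain}
Suppose $M(\alpha)$ is irreducible, and $F,G\subset M$ are closed, connected, 2-sided surfaces that are incompressible and isotopic in $M(\alpha)$. Then there are surfaces $F=F_0,F_1,\dots,F_k=G$ in $M$ such that, for each $i$, either $F_i$ and $F_{i+1}$ are isotopic in $M$, or they are disjoint and cobound a product in $M(\alpha)$ that contains $K$.
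\end{lem}

\begin{proof}
Make $F$ and $G$ transverse, and induct on $|F\cap G|$. Both surfaces are incompressible in $M$. So if some curve of intersection is inessential, an isotopy in $M$ reduces $|F\cap G|$. Otherwise, by Waldhausen \cite[Proposition 5.4]{Waldhausen}, there is a product region $U\subset M(\alpha)$ between a subsurface of $F$ and a subsurface of $G$. Choosing it innermost, we may assume that its interior misses $F\cup G$. The attached solid torus misses $\bdy U$, so it lies either inside $U$ or outside $U$.

If $F\cap G=\emptyset$, then $U$ is a product between $F$ and $G$, and we are done. If not, let $F_1$ be the boundary component of a thin regular neighborhood of $F\cup U$ that lies on the same side of $F$ as $U$. Then $|F_1\cap G|<|F\cap G|$, and $F$ and $F_1$ cobound a product in $M(\alpha)$. This product either contains $K$ or lies in $M$.
\end{proof}

We can now prove the first two theorems.

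\begin{proof}[Proof of Theorem \ref{t:General}]
Let $\Omega$ be given by Proposition \ref{p:Omega}, and let $\alpha\notin\Omega$. An essential surface $F$ is admissible, so conclusion (1) follows from part (2) of that proposition.

For conclusion (2), take the surfaces $F_i$ of Lemma \ref{l:Chain}. As $F$ and $G$ are not isotopic in $M$, at least one step crosses a product containing $K$. For any such step, $F_i\cup F_{i+1}$ is incompressible in $M(\alpha)$. It is therefore admissible, and its filled chamber is this product. By Proposition \ref{p:Omega}, $\Delta(\alpha,\omega)=1$ for some $\omega\in\Omega$, and $K$ lies in a level of the product. Sweeping through the levels gives a level isotopy from $F_i$ to $F_{i+1}$. Concatenating all the steps gives one from $F$ to $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Hyperbolic}]
Repeat the previous proof with $\Omega=\Omega_0(M)$. This set has at most $3000\,V$ elements, by \eqref{e:Count} and because $V\ge\sqrt3/2$. In conclusion (1), Lemmas \ref{l:Piece} and \ref{l:Annulus} give an accidental slope of $F$ that meets $\alpha$ once. In conclusion (2), the first product containing $K$ has a boundary component that is isotopic to $F$ in $M$, and the vertical annulus from this component to $K$ gives such a slope. The bound on accidental slopes is Proposition \ref{p:Accidental}.
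\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Injection}]
By conclusion (1), every essential surface stays incompressible. By conclusion (2), it does not become isotopic to a different essential surface or to a $\bdy$-parallel one. For the last statement, isotope an essential surface of $M(\alpha)$ to meet $K$ minimally. Its intersection with $M$ is essential, and is either closed or has boundary slope $\alpha$.
\end{proof}

\section{Examples}
\label{s:Examples}

The examples come from surfaces in $S^3$, which we make incompressible by adding handles to a triangulation.

\begin{dfn}
Fix a compact, orientable hyperbolic 3-manifold $X$ with connected, totally geodesic boundary of genus four \cite{PZ}. Let $Y$ be a compact, orientable 3-manifold, with a triangulation in which every tetrahedron is embedded. Replace each triangle by a once-holed torus with the same boundary. The boundary of each tetrahedron becomes a surface of genus four, to which we attach a copy of $X$. Call the resulting orientable 3-manifold $\wh Y$. For a subcomplex $S$ of the 2-skeleton, let $\wh S\subset\wh Y$ be the corresponding subset.
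\end{dfn}

\begin{lem}
\label{l:Injective}
For every connected subcomplex $S$ of the 2-skeleton, $\wh S$ is $\pi_1$-injective in $\wh Y$.
\end{lem}

\begin{proof}
Let $B$ be the whole 2-skeleton. Give each edge length one, and give each once-holed torus a hyperbolic metric with geodesic boundary of length three. The link of a vertex in $\wh B$ is then a graph without loops, all of whose edges have length $\pi$. So $\wh B$ is locally CAT$(-1)$ and $\wh S$ is locally convex in it. Hence $\pi_1(\wh S)$ injects into $\pi_1(\wh B)$. In particular, the copies of $X$ are attached along surfaces that are $\pi_1$-injective on both sides. So $\pi_1(\wh B)$ injects into $\pi_1(\wh Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Sharp}]
Let $K_0$ be the equator of a standard sphere $\Sigma_0\subset S^3$, and let $S_0$ be a hemisphere. Inside a small ball centered on $K_0$ we can make two modifications that do not move $K_0$. The first is the connected sum of $(\Sigma_0,K_0)$ with the $(1,1)$-curve on a standard torus. This raises by one the slope that the surface induces on $K_0$. The second is the boundary sum of $S_0$ with a M\"obius band whose boundary is unknotted. With the right choice of band, this raises the boundary slope by two.

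Triangulate $S^3$ so that the subcomplexes include $K_0$, the ball, the original and modified surfaces, and an axis of rotation for $(\Sigma_0,K_0)$ that misses the ball. Let $Y\cong S^3$ be the $n$-fold cyclic cover branched over the axis. It has $O(n)$ tetrahedra, and we keep the name $K_0$ for the preimage of the equator. There are now $n$ balls, in each of which we may choose whether to modify. So for $0\le j\le n$, the 2-skeleton of $Y$ contains a closed surface $\Sigma_j\supset K_0$ that induces slope $j$, and a surface $S_j$ with boundary $K_0$ and slope $2j$. Let $M_n$ be the exterior of $K_0$ in $\wh Y$, and let $T=\bdy M_n$.

We claim that $M_n$ is hyperbolic. It is made of three kinds of piece. The first is the exterior $J$ of $K_0$ in a regular neighborhood of the 1-skeleton; this is a compression body with negative boundary $T$. The second are products $R\times I$, with $R$ a once-holed torus, attached to $J$ along the incompressible annuli $\bdy R\times I$. The third are the copies of $X$, attached along surfaces that are incompressible by Lemma \ref{l:Injective}. So $M_n$ is irreducible. An incompressible torus can be isotoped off each copy of $X$, since $X$ is acylindrical and atoroidal. It can then be isotoped off each $R\times I$, since an incompressible annulus there with boundary in $\bdy R\times I$ is parallel into $\bdy R\times I$. The torus now lies in $J$, and so is parallel to $T$. As $M_n$ has boundary and contains a closed incompressible surface of genus four, it is not Seifert fibered. Thurston's theorem \cite{Morgan} proves the claim.

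Order the vertices of $Y$, and use the ordering to attach every copy of $X$ in the same way. Then $\wh Y$ has a triangulation with $O(n)$ tetrahedra that contains $K_0$ in its 1-skeleton. So $M_n$ has a triangulation with $O(n)$ tetrahedra, and $\vol(M_n)\le v_3\|M_n\|=O(n)$.

\medskip
\noindent{\it Surfaces that become isotopic.} The separating surface $\wh\Sigma_j$ is incompressible in $\wh Y$ by Lemma \ref{l:Injective}. So the two boundary components of a product neighborhood of it are essential in $M_n$. They are not isotopic in $M_n$, because disjoint isotopic incompressible surfaces cobound a product \cite{Waldhausen}, and the only region these two cobound contains $T$. If $\Delta(\alpha,j)=1$, then filling along $\alpha$ amounts to regluing along $\wh\Sigma_j$ by a power of a Dehn twist. The region between the two surfaces becomes a product, so they are incompressible and isotopic in $M_n(\alpha)$.

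\medskip
\noindent{\it Surfaces that compress.} Let $F_j$ be the boundary of a regular neighborhood of $\wh S_j$ in $\wh Y$. The manifold outside $F_j$ is the result of applying our construction to $Y$ cut along $S_j$. Its boundary is therefore incompressible, by Lemma \ref{l:Injective}. The part of $M_n$ inside $F_j$ is the union of $T\times I$ and an $I$-bundle over $\wh S_j$, glued along the vertical boundary of the bundle. Since $\wh S_j$ is not a disk, the gluing annulus is incompressible and $\bdy$-incompressible on both sides. So $F_j$ is essential in $M_n$. If $\Delta(\alpha,2j)=1$, then filling turns $T\times I$ into a solid torus glued along a longitude. Then $F_j$ bounds a handlebody in $M_n(\alpha)$.

\medskip
Now suppose conclusion (2) holds for a finite set $\Omega$. Infinitely many slopes $\alpha$ satisfy $\Delta(\alpha,j)=1$, and any slope other than $j$ meets only finitely many of them at most once. So $\Omega$ contains $0,1,\dots,n$. In the same way, if conclusion (1) holds then $\Omega$ contains $0,2,\dots,2n$. In either case $|\Omega|>n$, and $\Omega$ contains slopes $\omega,\omega'$ with $L(\omega)L(\omega')\ge\Delta(\omega,\omega')\ge n$.
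\end{proof}

\begin{rmk}
\label{r:Needed}
The surfaces $F_j$ also show that conclusion (2) needs the assumption that $F$ stays incompressible. Take any of the infinitely many slopes $\alpha$ with $\Delta(\alpha,2j)=1$. Choose a wedge of circles that misses $K$ and is a spine of the handlebody bounded by $F_j$ in $M_n(\alpha)$. Let $g_1,\dots,g_r\in\pi_1(M_n)$ be the classes of its circles. By passing the circles through $K$, we can multiply each $g_i$ on both sides by arbitrary elements of the normal closure of $\alpha$.

The limit set of this normal subgroup is the whole sphere. So it contains loxodromic elements $k_1,\dots,k_r$ with distinct fixed points, such that $g_i$ does not take the attracting point of $k_i$ to its repelling point. For large $m$, the elements $k_i^mg_ik_i^m$ generate a Schottky group. Let $G$ bound a thin neighborhood of a spine that realizes these elements. Then $G$ is isotopic to $F_j$ in $M_n(\alpha)$, but no essential curve on $T$ is homotopic into $G$ in $M_n$. Hence $G$ is not isotopic to $F_j$ in $M_n$. There is also no level isotopy from $F_j$ to $G$, since its last passage through $K$ would produce such a curve.
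\end{rmk}

\end{document}
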